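\documentclass[final]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{A Short Proof of the Horak--Kim Theorem\\ on Perfect Lee Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horak and Kim confirmed the Golomb--Welch conjecture in an explicit range of
dimensions $n$ and radii $e$, which for large $n$ is $e\ge\sqrt{2n+40}$. Their
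theorem, and every later route to it that we know, depends on separate results
for low dimensions and on Post's count of sectors. We give a short
self-contained proof of a slightly stronger statement: no perfect
$e$-error-correcting Lee code in $\Z^n$ has $e\ge2$ and
$3\le n\le\max\{e+3,\,e^2/2-1\}$. The tools are the pigeonhole principle,
Fisher's inequality in a stripped-down form of an argument of Zhang and Zhou,
and a few lines of counting for $e=2,3$.
\end{abstract}

\section{Introduction}

The subject of this paper is perfect codes in the Lee metric, a distance that
goes back to work on nonbinary transmission \cite{Lee}. Golomb and Welch
\cite{GW} found such codes in dimensions one and two for every radius, and in
every dimension for radius one. They conjectured that no other parameters occur.

The first explicit bound on the radius that holds in all dimensions without
periodicity is the main theorem of Horak and Kim \cite{HK}. It is assembled from
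four unrelated arguments. In Section~\ref{sec:GW} we recall it, review the later
work, which includes a proof of the whole conjecture \cite{CHL}, and state our
Theorem~\ref{thm:main}, which contains it. What we offer is a simpler proof; the
parameters we exclude are all known to be impossible.

Section~\ref{sec:large} treats large radii by two arguments, one for $e\ge n-1$
and one for $e\le n-2$. They leave five pairs $(n,e)$, which are settled in
Section~\ref{sec:small}. No result from the literature is needed in either
section. In the last section we compare the proof with the earlier ones.

\subsection{Terminology and Basic Concepts}

Elements of $\Z^n$ are called \emph{words}. The \emph{weight} of a word is
$|\bx|=|x_1|+\dots+|x_n|$, and the Lee distance of $\bx$ and $\by$ is
$|\bx-\by|$. The \emph{Lee sphere} $S(n,e)$ consists of the words of weight at
most $e$. A set $C\subseteq\Z^n$ of \emph{codewords} is a \emph{$PL(n,e)$-code}
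if every word is at distance at most $e$ from exactly one codeword, which is said
to \emph{cover} it. Distinct codewords are then at distance at least $2e+1$.

The $2n$ words $\pm\be_i$ of weight one are the \emph{directions}. A word is of
\emph{type} $[m_1^{\alpha_1},\dots,m_k^{\alpha_k}]$ if $\alpha_j$ of its
coordinates have absolute value $m_j$ for each $j$, and the rest are zero. A word
with no zero coordinate is \emph{full}.

We write $\bx\preceq\bw$, and say that $\bx$ is \emph{below} $\bw$ or that $\bw$
is \emph{above} $\bx$, if every $x_i$ lies in the closed interval with endpoints
$0$ and $w_i$. This is a partial order, and
\[
\bx\preceq\bw\iff|\bw-\bx|=|\bw|-|\bx|.
\]

Let $\beta_k$ be the number of words of weight $k$. The series
$F=\sum_k\beta_kt^k=\bigl(\frac{1+t}{1-t}\bigr)^n$ satisfies $(1-t^2)F'=2nF$, so
\begin{equation}\label{eq:rec}
(k+1)\beta_{k+1}=2n\beta_k+(k-1)\beta_{k-1}\qquad(k\ge1).
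\end{equation}

\section{The Golomb--Welch Conjecture}\label{sec:GW}

We work with the form of the conjecture that makes no assumption of linearity or
periodicity.

\begin{conjecture}[\cite{GW}]
If $n\ge3$ and $e\ge2$, then no $PL(n,e)$-code exists.
\end{conjecture}

\subsection{Survey of Earlier Results}

Dimension three was settled by Gravier, Mollard and Payan \cite{GMP}, and the
dimensions $3\le n\le5$ by Horak \cite{H1}. Put
\[
\rho(n)=\tfrac{\sqrt2}{2}n-\tfrac34\sqrt2-\tfrac12 .
\]
For periodic codes, Post \cite{Post} excluded $n\ge6$, $e\ge\rho(n)$ by studying
how six-dimensional sectors are divided among the spheres. Lepist\"o \cite{Lep}
excluded $n<(e+2)^2/2.1$, $e\ge285$ by an intricate Elias-type estimate. Horak
and Kim freed both bounds from periodicity by density arguments and added a
linear programming bound. Together with \cite{H1}, this gave the following.

\begin{theorem}[{\cite[Theorem 7]{HK}}]\label{thm:HK}
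No $PL(n,e)$-code exists in any of these cases:
\begin{itemize}
\item $3\le n\le74$ and $e\ge\max\{\rho(n),2\}$;
\item $75\le n\le405$, and either $e\ge\rho(n)$ or
$\max\{18,\sqrt{2n+40}\}\le e\le\frac{n-21}{3}$;
\item $406\le n\le876$, and either $e\ge285$ or
$\sqrt{2n+40}\le e\le\frac{n-21}{3}$;
\item $n\ge876$ and $e\ge\sqrt{2n+40}$.
\end{itemize}
\end{theorem}

Two papers of 2026 go further. Chen, Huang and Luo \cite{CHL} prove the entire
conjecture. Their argument is long, and it takes as input both the Horak--Kim
extension of Post's bound and an earlier result for $n\le5$.

Closest to the present paper is the work of Zhang and Zhou \cite{ZZ}, who exclude
\[
n\ge8,\qquad 2n\le e^2+\lfloor25e/34\rfloor-3 .
\]
They bound the number of codewords of weight $2e+1$ above a word of weight $e-1$
from below, by the rank of an incidence matrix. They then compare this with an
upper bound drawn from gaps between the coefficients of unimodal polynomials. To
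reach Theorem~\ref{thm:HK} in this way one still has to add the extended Post
bound for $n=6,7$ and Horak's theorem for $n\le5$.

We prove the following statement from the definitions.

\begin{theorem}\label{thm:main}
Let $e\ge2$ and $3\le n\le\max\{e+3,\ \frac12e^2-1\}$. Then no $PL(n,e)$-code
exists.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:HK} from Theorem~\ref{thm:main}]
Every listed case has $e\ge2$. If $e\ge\sqrt{2n+40}$, or if $n\le876$ and
$e\ge285$, then $n\le\frac12e^2-1$. Otherwise $e\ge\rho(n)$, whence
$n<\sqrt2\,e+2.21$. For $e=2,3,4$ this gives $n\le e+3$, and for $e\ge5$ it gives
$n<2e+1<\frac12e^2-1$.
\end{proof}

\section{The Conjecture for Large Radius}\label{sec:large}

From now on $n\ge3$, $e\ge2$, and $C$ is a $PL(n,e)$-code, translated so that
$\mathbf0\in C$. The codewords nearest to $\mathbf0$ behave like the blocks of a
Steiner system. A Steiner system with large blocks needs many points, and the
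points here are the $2n$ directions. This is the reason why $e$ cannot be large
compared with $n$.

\begin{definition}
A \emph{block} is a codeword of weight $2e+1$. It is \emph{long} if one of its
coordinates has absolute value at least $e+1$.
\end{definition}

\begin{lemma}\label{lem:block}
Every word of weight $e+1$ is below exactly one block. In particular, there are
at most $2n$ long blocks.
\end{lemma}

\begin{proof}
Let $|\bz|=e+1$, and let $\bc$ be the codeword covering $\bz$. As
$\bc\ne\mathbf0$, we have $2e+1\le|\bc|\le|\bz|+|\bc-\bz|\le2e+1$. So $\bc$ is a
block above $\bz$. Conversely, a block above $\bz$ is at distance $e$ from $\bz$
and hence equals $\bc$. A long block is above one of the $2n$ words
$\pm(e+1)\be_i$.
\end{proof}

\subsection{A Pigeonhole Bound}\label{sub:pigeon}

Here we deal with $e\ge n-1$. For periodic codes in dimensions $3\le n\le5$ this
range appears in \cite{Post}, and \v{S}pacapan \cite{Spa} gave a local
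obstruction for $e\ge n$. Our starting point is that two codewords close to a
word cannot lie in a common direction from it. The same observation underlies
Tits's bound for Steiner systems \cite{Tits} and the boundary partitions of
\cite{CHL}.

\begin{definition}
A full word of weight $e+2$ is \emph{exposed} if it is below no block. Let $X$ be
the number of exposed words. Let $Y$ be the number of pairs $(\bw,i)$ in which
$\bw$ is a full block and $|w_i|=e$.
\end{definition}

\begin{lemma}\label{lem:exposed}
$X\le Y\le4n$.
\end{lemma}

\begin{proof}
Let $\bu$ be exposed. After reflecting some coordinates we may assume that all
$u_i$ are positive. The codeword $\bc$ covering $\bu$ is not $\mathbf0$, so
\[
e-1\le|\bc|-|\bu|\le|\bc-\bu|\le e .
\]
The two middle terms have the same parity, so they are equal. Thus
$\bu\preceq\bc$, and $\bc-\bu$ is a nonzero word with no negative coordinate.

Let $\bw^i$ be the block above $\bu-\be_i$. It is not above $\bu$. Therefore
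$\bw^i-\bu$ is negative in coordinate $i$, is nonnegative in the others, and has
weight $e+1$.

So $\bc,\bw^1,\dots,\bw^n$ are $n+1$ distinct codewords within distance $e+1$ of
$\bu$. No two of them exceed $\bu$ in the same coordinate $j$, for both would
cover $\bu+\be_j$. Hence one of them exceeds $\bu$ in no coordinate. It is not
$\bc$, so for some $i$
\[
\bw^i=\bu-(e+1)\be_i .
\]
Since $u_i\le e+1$, this block has weight $2e+3-2u_i$, which forces $u_i=1$. Thus
$\bw^i$ is full and its $i$th coordinate is $-e$. The pair $(\bw^i,i)$ determines
$\bu$: replace the $i$th coordinate $\pm e$ by $\mp1$. This proves $X\le Y$.

A full block with $w_i=e$ is above $n-1$ of the $2n-2$ words $e\,\be_i\pm\be_j$,
$j\ne i$. By Lemma~\ref{lem:block} there are at most two such blocks for each
$i$. The same holds for $w_i=-e$, so $Y\le4n$.
\end{proof}

\begin{proposition}\label{prop:pigeon}
If $e\ge n-1$, then $(n,e)=(3,2)$ and $X=12$.
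\end{proposition}

\begin{proof}
There are $n2^{n-1}\binom{e}{n-2}$ words $\bz$ of weight $e+1$ with exactly one
zero coordinate. If $z_i=0$, the unique block above $\bz$ cannot be above both
$\bz+\be_i$ and $\bz-\be_i$. So at least one of these two words is exposed.

An exposed word arises in this way at most once for each of its coordinates equal
to $\pm1$. It has at most $n-1$ such coordinates, because its weight exceeds $n$.
With Lemma~\ref{lem:exposed} we get
\[
4n\ge X\ge\frac{n2^{n-1}}{n-1}\binom{e}{n-2}\ge n2^{n-1}\ge4n .
\]
Equality holds throughout, so $n=3$, $e=2$ and $X=12$.
\end{proof}

\subsection{Fisher's Inequality}\label{sub:fisher}

We turn to $n\ge e+2$. The plan of this subsection, to play an incidence rank
against unimodality, is due to Zhang and Zhou \cite{ZZ}. The rank argument itself
is Bose's proof of Fisher's inequality \cite{Bose}. We show that the rank is full
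as soon as $n\ge e+2$, and that unimodality then suffices with no estimate of
gaps.

\begin{lemma}\label{lem:fisher}
If $n\ge e+2$, then every word $\by$ of weight $e-1$ is below at least $2n-e+1$
blocks.
\end{lemma}

\begin{proof}
Let $D$ be the set of directions $\ba$ with $|\by+\ba|=e$. As $\by$ has at most
$e-1$ nonzero coordinates, $|D|\ge2n-e+1\ge7$, and $D$ contains at least three
opposite pairs $\{\ba,-\ba\}$. To each block $\bw$ above $\by$ attach a
\emph{line}
\[
\ell=\{\ba\in D:\by+\ba\preceq\bw\}.
\]
No line contains an opposite pair. Any other two elements $\ba,\bb$ of $D$ lie on
exactly one line, by Lemma~\ref{lem:block} applied to $\by+\ba+\bb$.

Let $r_\ba$ be the number of lines through $\ba$. Joining $\ba$ to the two
members of an opposite pair that does not contain it shows $r_\ba\ge2$. Suppose
that both $\ba$ and $-\ba$ are in $D$. Each of the other $|D|-2\ge5$ elements is
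the only common point of a line through $\ba$ and a line through $-\ba$. Hence
$r_\ba r_{-\ba}\ge5$, and so
\begin{equation}\label{eq:det}
(r_\ba-1)(r_{-\ba}-1)\ge2 .
\end{equation}

For real variables $\xi_\ba$, $\ba\in D$, we have
\begin{align*}
\sum_\ell\Bigl(\sum_{\ba\in\ell}\xi_\ba\Bigr)^2
&=\Bigl(\sum_{\ba\in D}\xi_\ba\Bigr)^2+\sum_{\ba\in D}(r_\ba-1)\xi_\ba^2\\
&\quad-2\sum_{\{\ba,-\ba\}\subseteq D}\xi_\ba\xi_{-\ba}.
\end{align*}
By $r_\ba\ge2$ and \eqref{eq:det}, the last two sums together are a positive
definite form. So the linear forms $\sum_{\ba\in\ell}\xi_\ba$ vanish
simultaneously only at the origin, and there must be at least $|D|$ of them.
\end{proof}

Let $L_k(\bw)$ be the number of words of weight $k$ below $\bw$. For a block, the
map $\bx\mapsto\bw-\bx$ gives $L_e(\bw)=L_{e+1}(\bw)$. Summing over all blocks
and using Lemmas~\ref{lem:block} and \ref{lem:fisher}, we obtain for $n\ge e+2$
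\begin{align}
\sum_\bw L_e(\bw)&=\beta_{e+1},\label{eq:upper}\\
\sum_\bw L_{e-1}(\bw)&\ge(2n-e+1)\beta_{e-1}.\label{eq:lower}
\end{align}
The two sums are compared by a classical fact \cite{BTK}, whose proof we include.

\begin{lemma}\label{lem:unimodal}
$L_{e-1}(\bw)\le L_e(\bw)$ for every block $\bw$.
\end{lemma}

\begin{proof}
The $L_k(\bw)$ are the coefficients of $\prod_i(1+t+\dots+t^{|w_i|})$, a
polynomial of degree $2e+1$. We show by induction on the number of factors that
the coefficients of such a product are symmetric and do not decrease up to the
middle. Let $p_k$, $k\in\Z$, be the coefficients of a product of degree $N$, and
let $p'_k$ be those obtained on multiplying by $1+t+\dots+t^m$. Symmetry is
clear, and $p'_k-p'_{k-1}=p_k-p_{k-m-1}$. For $k\le(N+m)/2$ this is nonnegative,
because $k$ is closer to $N/2$ than $k-m-1$ is.
\end{proof}

\begin{proposition}\label{prop:fisher}
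If $e\ge4$ and $n\ge e+2$, then $n>\frac12e^2-1$.
\end{proposition}

\begin{proof}
By \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:unimodal},
\[
(2n-e+1)\beta_{e-1}\le\beta_{e+1}.
\]
The recurrence \eqref{eq:rec} with $k=e-2$ gives
$2n\beta_{e-2}\le(e-1)\beta_{e-1}$. With $k=e$ and $k=e-1$ it then gives
\begin{align*}
e(e+1)\beta_{e+1}
&=\bigl(4n^2+e(e-1)\bigr)\beta_{e-1}+2n(e-2)\beta_{e-2}\\
&\le\bigl(4n^2+2(e-1)^2\bigr)\beta_{e-1}.
\end{align*}
Hence $e(e+1)(2n-e+1)\le4n^2+2(e-1)^2$, which rearranges to
\[
(2n-e-2)(2n-e^2+2)\ge3(e-2).
\]
The right side and the first factor are positive, so the second factor is
positive too.
\end{proof}

\section{The Conjecture for Small Radius}\label{sec:small}

The pairs of Theorem~\ref{thm:main} that remain are $(5,3)$, $(6,3)$, $(3,2)$,
$(4,2)$ and $(5,2)$.

\subsection{Radius Three}

For $e=3$ we keep \eqref{eq:upper} and \eqref{eq:lower}, and replace
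Lemma~\ref{lem:unimodal} by the actual values.

\begin{proposition}\label{prop:three}
If $e=3$, then $n\notin\{5,6\}$.
\end{proposition}

\begin{proof}
Suppose a block has $s$ nonzero coordinates, of which $h_j$ have absolute value
at least $j$. Then $L_2=\binom s2+h_2$ and $L_3=\binom s3+(s-1)h_2+h_3$. The
fifteen possible types are as follows, with the long ones on the left.
\[
\begin{array}{l|cc||l|cc}
\text{type}&L_2&L_3&\text{type}&L_2&L_3\\\hline
{[7]}&1&1&{[3^2,1]}&5&7\\
{[6,1]}&2&2&{[3,2^2]}&6&8\\
{[5,2]}&3&3&{[3,2,1^2]}&8&11\\
{[5,1^2]}&4&4&{[3,1^4]}&11&15\\
{[4,3]}&3&4&{[2^3,1]}&9&13\\
{[4,2,1]}&5&6&{[2^2,1^3]}&12&18\\
{[4,1^3]}&7&8&{[2,1^5]}&16&25\\
&&&{[1^7]}&21&35
\end{array}
\]
Thus $4L_2-3L_3$ is at most $4$ for a long block and at most $0$ for any other.
There are at most $2n$ long blocks. For $n\ge5$, \eqref{eq:upper} and
\eqref{eq:lower} therefore give
\[
4(2n-2)\beta_2\le3\beta_4+8n .
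\]
By \eqref{eq:rec}, $\beta_2=2n^2$ and $3\beta_4=2n^2(n^2+2)$. So the inequality
reads $1600\le1390$ for $n=5$ and $2880\le2784$ for $n=6$. Both are false.
\end{proof}

\subsection{Radius Two}

Counting codewords by type is Horak's method \cite{H1,H2}, and words of weight
$e+3$, which we use for $n=5$, occur in the linear programming bound of
\cite{HK}. For $n=3,4$, Lemma~\ref{lem:exposed} removes the need for a case
analysis.

\begin{proposition}\label{prop:two}
If $e=2$, then $n\ge6$.
\end{proposition}

\begin{proof}
The following table gives, for a block of each type, the number of words of types
$[1^3]$ and $[2,1]$ below it. The first four types are the long ones.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|ccccccc}
&[5]&[4,1]&[3,2]&[3,1^2]&[2^2,1]&[2,1^3]&[1^5]\\\hline
{[1^3]}&0&0&0&1&1&4&10\\
{[2,1]}&0&1&2&2&4&3&0
\end{array}
\]
Let $d,p,f,g$ be the numbers of blocks of the last four types, in this order.
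There are $8\binom n3$ words of type $[1^3]$ and $4n(n-1)$ of type $[2,1]$. By
Lemma~\ref{lem:block}, $d\le2n$ and
\begin{gather}
d+p+4f+10g=8\tbinom n3,\label{eq:111}\\
2d+4p+3f\le4n(n-1)\le4n+4p+3f.\label{eq:21}
\end{gather}

Let $n=3$. Then $f=g=0$, so $d+p=8$ and $2d+4p\le24$, whence $p\le4$. Now
$X\le Y=2p\le8$, contrary to Proposition~\ref{prop:pigeon}.

Let $n=4$. The full blocks are those of type $[2,1^3]$, so $Y=f$. Each is above
just one of the $16$ words of type $[1^4]$, so $X\ge16-f$. Lemma~\ref{lem:exposed}
gives $f\ge8$, and \eqref{eq:111} then forces $f=8$ and $p=0$. The second
inequality in \eqref{eq:21} becomes $48\le40$, which is false.

Let $n=5$. From \eqref{eq:21} and $d\le10$ we get $4(d+p)+3f\le100$. Eliminating
$d+p$ by \eqref{eq:111} yields
\[
13f+40g\ge220 .
\]
On the other hand, of the $32$ words of type $[1^5]$, a block of type $[2,1^3]$
covers two and a block of type $[1^5]$ covers six. So $2f+6g\le32$, and
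\[
13f+40g\le\tfrac{20}{3}(2f+6g)\le\tfrac{640}{3}<220 ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $e=2$ the hypothesis is $n\le5$, and Proposition~\ref{prop:two} applies. Let
$e\ge3$. Proposition~\ref{prop:pigeon} gives $n\ge e+2$. If $e=3$, then
$n\in\{5,6\}$, contrary to Proposition~\ref{prop:three}. If $e\ge4$, then
$e+3\le\frac12e^2-1$, so the hypothesis is $n\le\frac12e^2-1$. This contradicts
Proposition~\ref{prop:fisher}.
\end{proof}

\section{Conclusions}

We have proved Theorem~\ref{thm:HK}, including its low-dimensional cases, without
Post's sectors, Lepist\"o's estimates, densities, or a linear programming
certificate. For $n\ge8$ the range of \cite{ZZ} is wider than ours, and the
mechanism of Section~\ref{sub:fisher} is theirs. Giving up their extra term of
order $e$ reduces the estimates to one quadratic inequality, and the argument
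then applies in all dimensions $n\ge e+2$. The count of exposed words in
Section~\ref{sub:pigeon}, which we have not seen elsewhere, covers the larger
radii and also shortens the case $e=2$.

The proof is local. It uses only that $C$ contains $\mathbf0$, has minimum
distance at least $2e+1$, and covers $S(n,e+2)$. So in the range of
Theorem~\ref{thm:main}, every packing by translates of $S(n,e)$ leaves an
uncovered word within distance $e+2$ of each center. The number $e+2$ cannot be
lowered throughout this range, since for $(n,e)=(3,2)$ Zhang and Zhou \cite{ZZ}
give a packing that contains $S(3,2)$ and covers $S(3,3)$.

Our argument says nothing when $n$ is much larger than $e^2/2$. There the only
complete proof that we know is the one in \cite{CHL}.

\end{document}
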